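\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cZ}{\mathcal{Z}}

\title{$\mathcal{Z}$-stability of crossed products
by strongly outer actions: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ be a unital simple separable nuclear stably finite
$\cZ$-stable $C^*$-algebra with finitely many extremal tracial states.
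H. Matui and Y. Sato proved that strongly outer cocycle actions of
countable elementary amenable groups on $A$ absorb the trivial action on $\cZ$,
and hence have $\cZ$-stable twisted crossed products.
We give a short proof, valid for every countable amenable group,
which uses neither Ocneanu's theorems nor any tiling of the group.
A Rohlin tower, however small its trace, carries a matrix algebra
which is almost invariant relative to its size.
Independent copies of this algebra fill up the unit,
and the relative error is at most doubled.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

The subject of this paper is the main theorem of H. Matui and Y. Sato
in \cite{MS3}, on absorption of the Jiang-Su algebra $\cZ$ (\cite{JS})
by group actions.
Suppose that $A$ is a unital, simple, separable, nuclear, stably finite,
infinite dimensional $C^*$-algebra with finitely many extremal tracial states,
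and that $A$ has the property (SI), as it does when $A\cong A\otimes\cZ$.
The theorem (\cite[Corollary 4.11]{MS3}) concerns
a strongly outer cocycle action $(\alpha,u)$ on $A$ of
a countable elementary amenable group $\Gamma$.
It states that $\cZ$ embeds unitally in the fixed point algebra
$(A_\omega)^\alpha$ of the central sequence algebra, that
$(\alpha,u)$ is strongly cocycle conjugate to $(\alpha\otimes\id,u\otimes1)$,
and that $A\rtimes_{(\alpha,u)}\Gamma$ is $\cZ$-stable.
We give a short proof of all three assertions
for arbitrary countable amenable $\Gamma$
(Theorem \ref{main} and Corollary \ref{Zstable}).

Let us recall how the known proofs go.
Write $\cM$ for the von Neumann central sequence algebra of
the tracial weak closure of $A$.
One first embeds matrix algebras unitally in $\cM^\alpha$,
and then passes to $(A_\omega)^\alpha$ by means of the property (SI).
The first step is the deep one.
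In \cite{MS3} it is taken from
A. Ocneanu's classification of amenable group actions \cite{O}.
That classification is used again,
along with an induction over the elementary amenable groups,
to build Rohlin towers of full trace.
Y. Sato \cite{S19} and G. Szab\'o \cite{Sz21} improved the second step,
removing the restrictions on the amenable group and on outerness.
In particular, the statement proved here is already known.
Larger trace spaces were treated in \cite{S19,GHV}.
Recently OpenAI \cite{OAI} obtained equivariant $\cZ$-stability
for arbitrary trace spaces,
and E. Gardella \cite{G} extended this to amenable actions.
The Gaussian construction of \cite{OAI} produces invariant projections.
Invariant matrix algebras are then supplied by the work of
G. Szab\'o and L. Wouters \cite{SW1,SW2}, which applies Ocneanu's theorem.
Thus, as far as we know, every existing proof depends on \cite{O},
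and through it on the noncommutative Rohlin theorem and
the quasi-tilings of D. Ornstein and B. Weiss \cite{OW}.

In Section 3 we carry out the first step directly (Theorem \ref{matrix}).
Reindexation provides independent equivariant copies of
separable subalgebras of $\cM$.
Multiplying such copies of projections moved by the action,
we get an approximate Rohlin tower over any F\o lner set,
with positive but uncontrolled trace (Lemma \ref{tower}).
The tower carries a homomorphism $\psi:M_k\to\cM$
whose unit has trace $t>0$ and
which is invariant up to $\ep t$ in the trace norm (Lemma \ref{small}).
We then iterate
\[
\Psi\longmapsto\psi+(1-\psi(1))\cdot(\text{an independent copy of }\Psi).
\]
Each step multiplies the uncovered trace by $1-t$, and
turns an error $\delta$ into at most $2\ep t+(1-t)\delta$.
So the homomorphisms become unital in the limit
while the error stays below $2\ep$, whatever $t$ is.
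Section 4 contains the second step, for which the same small towers suffice.

The contribution of the paper is this proof of Theorem \ref{matrix}.
Its ingredients have the following antecedents.
Lemma \ref{copy} is the fast reindexation trick (\cite[Chapter 5]{O}),
and independent copies of orbits are also the starting point of \cite{OAI}.
Lemma \ref{nontrivial} is due to A. Connes \cite{C75},
whose results on properly outer automorphisms would also yield
Lemma \ref{tower}.
Patching together small pieces with small relative error,
by a maximality argument, goes back to \cite{C76} and
was applied to the McDuff property by A. Marrakchi \cite{Mar}.
In the commutative picture our iteration assigns each point to
the first of a sequence of independent random sets which contains it,
a rule familiar from the rounding method of
J. Kleinberg and \'E. Tardos \cite{KT}.
Section 4 condenses known arguments.
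The lifting follows \cite{KR} and \cite[Section 3]{S19},
and the averaging is that of \cite[Proposition 4.5]{MS3},
which was first combined with small towers in \cite{S19}.

Apart from standard operator algebra theory, we quote only
Connes' theorem on injective factors, basic facts about $\cZ$ and
dimension drop algebras, and, for Corollary \ref{Zstable},
the fact that $\cZ$-stability implies the property (SI).
All of these are quoted in \cite{MS3} as well.
Everything we need about group actions is proved below.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}

\subsection{Notations}

In the whole paper, $A$ is a unital, simple, separable, nuclear,
stably finite, infinite dimensional $C^*$-algebra
with finitely many extremal tracial states,
and $\Gamma$ is a countable discrete amenable group.
We fix a F\o lner sequence $(K_n)_n$, so that
$|gK_n\triangle K_n|/|K_n|\to0$ for each $g\in\Gamma$,
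and a free ultrafilter $\omega$ on $\N$.
The norm ultrapower of $A$ is $A^\omega$, and $A_\omega=A^\omega\cap A'$.
Matrix units are written $e_{i,j}$.

The set $T(A)$ of tracial states is non-empty (\cite{H}).
Let $\tau$ be the average of its extreme points, and put $M=\pi_\tau(A)''$.
Every automorphism of $A$ preserves $\tau$, and so extends to $M$.
Since an injective II$_1$-factor with separable predual is isomorphic to
the AFD II$_1$-factor $R$ (\cite{C76}),
$M$ is a direct sum of copies of $R$, one for each extremal trace.
Let $M^\omega$ be the tracial ultrapower of $M$, with trace again called $\tau$
and norms $\|x\|_p=\tau(|x|^p)^{1/p}$ for $p=1,2$.
These two norms define the same topology on bounded sets.
By Kaplansky's density theorem the natural homomorphism
\[
\rho:A^\omega\to M^\omega
\]
is onto.

Set $\cM=M^\omega\cap M'$.
As $R^\omega\cap R'$ is a II$_1$-factor (\cite[Theorem XIV.4.18]{T}),
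$\cM$ is a finite direct sum of II$_1$-factors with the same center as $M$.
We write $E$ for the center-valued trace of either algebra.
It commutes with automorphisms, and $\tau\circ E=\tau$.
If $(y_n)_n$ represents $y\in\cM$, then its weak limit along $\omega$ is
central, and hence equals $\lim_{n\to\omega}E(y_n)=E(y)$.
A projection $p\in\cM$ is called \emph{full} if $E(p)$ is invertible.

By the \emph{diagonal argument} we mean the following elementary fact
(\cite[Lemma 3.1]{KR}).
Let $X_n$ be sets and let $f_{j,n}:X_n\to[0,\infty)$ be functions, $j,n\in\N$.
If for each $m$ some $(x_n)_n\in\prod_nX_n$ satisfies
$\lim_{n\to\omega}f_{j,n}(x_n)<1/m$ for all $j\leq m$,
then some $(x_n)_n$ makes all these limits zero.
Thus countably many relations between bounded elements of
$A^\omega$ or $M^\omega$ can be solved exactly
once every finite set of them can be solved approximately.

\subsection{The Jiang-Su algebra}

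Let $I(p,q)$ be the algebra of continuous functions
$f:[0,1]\to M_p\otimes M_q$ with
$f(0)\in M_p\otimes1$ and $f(1)\in1\otimes M_q$.
We use three facts.
\begin{enumerate}
\item[(Z1)] $\cZ$ is the closure of an increasing union of
unital subalgebras $I(p_n,q_n)$ with $p_n,q_n$ coprime (\cite{JS}).
\item[(Z2)] The two factor embeddings $\cZ\to\cZ\otimes\cZ$ are
approximately unitarily equivalent (\cite{JS}).
\item[(Z3)] $I(k,k{+}1)$ is the universal unital $C^*$-algebra
with generators $c_1,\dots,c_k,s$ and relations
\[
c_1\geq0,\quad c_ic_j^*=\delta_{i,j}c_1^2,\quad
s^*s=1-\sum_{i=1}^kc_i^*c_i,\quad c_1s=s
\]
(\cite[Proposition 2.1]{S10}).
\end{enumerate}

\subsection{Group actions and cocycle conjugacy}

\begin{definition}
\begin{enumerate}
\item A cocycle action $(\alpha,u):\Gamma\curvearrowright A$ consists of
automorphisms $\alpha_g$ and unitaries $u(g,h)$ of $A$ with
$\alpha_1=\id$, $u(g,1)=u(1,g)=1$,
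\[
\alpha_g\circ\alpha_h=\Ad u(g,h)\circ\alpha_{gh},\quad
u(g,h)u(gh,l)=\alpha_g(u(h,l))u(g,hl).
\]
\item It is strongly outer if, whenever $g\neq1$ and
$\alpha_g$ preserves $\tau'\in T(A)$,
the extension of $\alpha_g$ to $\pi_{\tau'}(A)''$ is outer.
\item It is strongly cocycle conjugate to
$(\beta,v):\Gamma\curvearrowright B$ if there are
an isomorphism $\Theta:A\to B$ and unitaries $x_n\in B$ such that
the limits $w_g=\lim_nx_n\beta_g(x_n^*)$ exist and
\begin{equation}\label{cc}
\Theta\circ\alpha_g=\Ad w_g\circ\beta_g\circ\Theta,\quad
\Theta(u(g,h))=w_g\beta_g(w_h)v(g,h)w_{gh}^*.
\end{equation}
\end{enumerate}
\end{definition}

We keep the symbol $\alpha_g$ for the induced automorphisms of
$M$, $A^\omega$ and $M^\omega$.
On $A_\omega$ and on $\cM$ they form genuine actions,
with fixed point algebras $(A_\omega)^\alpha$ and $\cM^\alpha$.

The next proposition is the usual intertwining argument
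(cf.\ \cite[Theorem 7.2.2]{R} and \cite{Sz18}).

\begin{proposition}\label{intertwine}
If there is a unital homomorphism $\iota:\cZ\to(A_\omega)^\alpha$, then
$(\alpha,u)$ is strongly cocycle conjugate to
$(\alpha\otimes\id,u\otimes1):\Gamma\curvearrowright A\otimes\cZ$,
and $A\rtimes_{(\alpha,u)}\Gamma$ is $\cZ$-stable.
\end{proposition}
\begin{proof}
Put $B=A\otimes\cZ\supset A$ and $\beta=\alpha\otimes\id$.
The algebras $\iota(\cZ)$ and $1\otimes\cZ$ in $B^\omega\cap A'$
commute and are fixed pointwise by $\beta$.
By (Z2), the algebra they generate contains unitaries $v$ with
$v^*(a\otimes z)v$ arbitrarily close to $a\iota(z)\in A^\omega$
for finitely many given tensors $a\otimes z$.
Let $(a_j)_j$ and $(b_j)_j$ be dense in $A$ and $B$,
and let $\Gamma=\{g_j\mid j\in\N\}$.
Taking suitable terms of unitary sequences representing such $v$,
we choose inductively unitaries $v_n\in B$ and elements $a_{j,n}\in A$,
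$j\leq n$, such that, with $x_n=v_1\cdots v_n$, the elements
\[
x_n^*b_jx_n-a_{j,n},\quad\beta_{g_j}(v_n)-v_n,\quad[v_n,a_j],\quad
[v_n,a_{j,m}]\ \ (j\leq m<n)
\]
have norm less than $2^{-n}$ for all $j\leq n$.
Then $\Theta(a)=\lim_nx_nax_n^*$ and $w_g=\lim_nx_n\beta_g(x_n^*)$ exist.
The embedding $\Theta:A\to B$ is onto,
because $\|\Theta(a_{j,n})-b_j\|\leq2^{1-n}$.
The identities \eqref{cc} for $(\beta,u\otimes1)$ hold with
$\Ad x_n$ and $x_n\beta_g(x_n^*)$ in place of $\Theta$ and $w_g$,
and pass to the limit.
Finally, cocycle conjugacy gives
$A\rtimes_{(\alpha,u)}\Gamma\cong B\rtimes_{(\beta,u\otimes1)}\Gamma
\cong(A\rtimes_{(\alpha,u)}\Gamma)\otimes\cZ$.
\end{proof}

\subsection{The property (SI)}

\begin{definition}[{\cite[Definition 4.1]{MS1}}]
The algebra $A$ has the property (SI) if the following holds.
Whenever $(x_n)_n$ and $(y_n)_n$ are
central sequences of positive contractions in $A$ with
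\[
\lim_{n\to\infty}\max_{\tau'\in T(A)}\tau'(x_n)=0,\quad
\inf_m\liminf_{n\to\infty}\min_{\tau'\in T(A)}\tau'(y_n^m)>0,
\]
some central sequence $(r_n)_n$ satisfies
$\|r_n^*r_n-x_n\|\to0$ and $\|y_nr_n-r_n\|\to0$.
\end{definition}

We use it in the following form.

\begin{lemma}\label{SI}
Assume that $A$ has the property (SI).
If $x,y\in A_\omega$ are positive contractions,
$\rho(x)=0$ and $\rho(y)$ is a full projection,
then $r^*r=x$ and $yr=r$ for some $r\in A_\omega$.
\end{lemma}
\begin{proof}
Represent $x,y$ by positive contractions $x_n,y_n$.
Along $\omega$, the numbers $\max_{\tau'}\tau'(x_n)$ tend to zero, and
for each $m$ the numbers $\min_{\tau'}\tau'(y_n^m)$ tend to
the least eigenvalue of $E(\rho(y))$.
Hence every member of $\omega$ contains a subsequence
to which the definition applies.
Fix $\ep>0$ and a finite set $S\subset A$, and
consider the set of $n$ for which there is $r_n\in A$ with
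$r_n^*r_n-x_n$, $y_nr_n-r_n$ and $[r_n,a]$, $a\in S$,
all of norm less than $\ep$.
It meets every member of $\omega$, and so belongs to $\omega$.
Now apply the diagonal argument.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Small Rohlin towers and invariant matrix algebras}

The goal of this section is Theorem \ref{matrix}.
From now on $(\alpha,u):\Gamma\curvearrowright A$ is
a strongly outer cocycle action.
Observe that any countable subset of $\cM$ lies in
a separable unital $\alpha$-invariant $C^*$-subalgebra.

\begin{lemma}\label{copy}
Let $D\subset\cM$ be a separable unital $\alpha$-invariant $C^*$-subalgebra.
There is an equivariant unital homomorphism $\sigma:D\to\cM\cap D'$ such that
\[
E(x\sigma(y))=E(x)E(y)\quad\forall x,y\in D.
\]
\end{lemma}
\begin{proof}
Choose a separable unital $C^*$-algebra $\tilde D\subset\ell^\infty(\N,M)$
which maps onto $D$ and is preserved by each $\alpha_g$, acting termwise.
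Let $(y^{(i)})_i$ and $(a_i)_i$ be dense in $\tilde D$ and $A$.
As $m\to\omega$, the sequence $(y^{(i)}_m)_m$ is central in the $2$-norm and
converges weakly to $E(y^{(i)})$.
So for each $n$ there is $m(n)$ such that
\[
\|[a,y^{(i)}_{m(n)}]\|_2<1/n,\quad
\|E(ay^{(i)}_{m(n)})-E(a)E(y^{(i)})\|<1/n
\]
for all $i\leq n$ and $a\in\{a_j,y^{(j)}_n\mid j\leq n\}$.
Then $y\mapsto(y_{m(n)})_n$ is an equivariant unital homomorphism
$\tilde D\to\cM\cap D'$ satisfying the required formula.
The case $x=1$ shows that it preserves the trace, so it descends to $D$.
\end{proof}

Strong outerness will enter only through the next lemma.

\begin{lemma}[{\cite{C75}}]\label{nontrivial}
An automorphism $\beta$ of $R$ which acts trivially on $R^\omega\cap R'$
is inner.
\end{lemma}
\begin{proof}
Let $R_1\subset R_2\subset\cdots$ be unital matrix subalgebras generating $R$.
By assumption there is $n$ such that $\|\beta(v)-v\|_2\leq1/2$
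for all unitaries $v\in R\cap R_n'$.
Let $a$ be the element of least $2$-norm in
the weakly closed convex hull of the elements $\beta(v)v^*$.
Then $\|a-1\|_2\leq1/2$, and by uniqueness $\beta(v)av^*=a$ for all such $v$.
Choose diagonal matrix units of $R_n$ with $\beta(e_{j,j})ae_{l,l}\neq0$.
The element $b=\sum_i\beta(e_{i,j})ae_{l,i}$ is non-zero and
satisfies $\beta(x)b=bx$ for $x\in R_n$ and for $x\in R\cap R_n'$,
hence for all $x\in R$.
As $R$ is a factor, $b$ is a multiple of a unitary implementing $\beta$.
\end{proof}

\begin{lemma}\label{tower}
Let $K\subset\Gamma$ be finite, let $\eta>0$ and
let $q\in\cM$ be a full projection.
There is a projection $e\leq q$ in $\cM$ such that
$E(e)$ is a non-zero scalar and
$\|\alpha_g(e)\alpha_h(e)\|\leq\eta$ for all distinct $g,h\in K$.
\end{lemma}
\begin{proof}
For a full projection $p$, define a central positive contraction by
\[
\kappa_g(p)=E(p\alpha_g(p))E(p)^{-1}.
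\]
Given full projections $p$ and $p'$,
apply Lemma \ref{copy} to an algebra containing both.
Then $p\sigma(p')$ is a full subprojection of $p$, and
\begin{equation}\label{product}
\kappa_g(p\sigma(p'))=\kappa_g(p)\kappa_g(p')\quad\forall g\in\Gamma.
\end{equation}

We claim that for each $g\neq1$ and each minimal central projection $z$,
some full projection $p$ satisfies $\|z\kappa_g(p)\|<1$.
If $\alpha_g(z)\neq z$, take any $p$ with $E(p)=(1+z)/2$.
Then $z\kappa_g(p)\leq z\alpha_g(E(p))=z/2$.
If $\alpha_g(z)=z$, then $\alpha_g$ is outer on $Mz\cong R$, and
Lemma \ref{nontrivial} gives
a projection $p_0\in\cM z$ with $\alpha_g(p_0)\neq p_0$.
Since $\tau(p_0)-\tau(p_0\alpha_g(p_0))=\frac12\|p_0-\alpha_g(p_0)\|_2^2>0$,
we can take $p=p_0+1-z$.

Let $L=K^{-1}K\setminus\{1\}$.
There are finitely many pairs $(g,z)$ with $g\in L$.
Starting from $q$ and using \eqref{product} sufficiently often
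for each of them, we obtain a full projection $f\leq q$ with
$\|\sum_{g\in L}\kappa_g(f)\|<\eta^2$.
Put
\[
b=\sum_{g\in L}f\alpha_g(f)f,\quad e=f-1_{(\eta^2,\infty)}(b).
\]
The projection $e$ is full, because
\[
E(e)\geq E(f)-\eta^{-2}E(b)
=E(f)\Bigl(1-\eta^{-2}\sum_{g\in L}\kappa_g(f)\Bigr).
\]
For $g\in L$ we have
$\|e\alpha_g(e)\|^2=\|e\alpha_g(e)e\|\leq\|ebe\|\leq\eta^2$.
Passing to a subprojection makes $E(e)$ a non-zero scalar
and preserves these estimates.
\end{proof}

For a finite set $F\subset\Gamma$ and
a homomorphism $\psi:M_k\to\cM$, not necessarily unital, we set
\[
\delta_F(\psi)
=\sup\{\|\alpha_g(\psi(x))-\psi(x)\|_1\mid g\in F,\ \|x\|\leq1\}.
\]

\begin{lemma}\label{small}
Let $k\in\N$, let $F\subset\Gamma$ be finite and let $0<\ep<1$.
There is a homomorphism $\psi:M_k\to\cM$ such that
$E(\psi(1))$ is a scalar $t>0$ and $\delta_F(\psi)\leq\ep t$.
\end{lemma}
\begin{proof}
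Put $\gamma=\ep/5$, and
take a F\o lner set $K$ with $|gK\triangle K|\leq\gamma|K|$ for $g\in F$.
Let $e$ be given by Lemma \ref{tower} for $\eta=\gamma/|K|$ and $q=1$,
and put $t=|K|\tau(e)$.
Consider the row $V=(\alpha_g(e))_{g\in K}$ and
the diagonal projection $P$ with the same entries.
We have $\|V^*V-P\|\leq\gamma<1$.
So the polar decomposition $V=W|V|$ satisfies $W^*W=P$ and
$\|V-W\|=\||V|-P\|\leq\gamma$.
In other words, the entries $w_g$ of $W$ have orthogonal ranges,
$w_g^*w_g=\alpha_g(e)$ and $\|w_g-\alpha_g(e)\|\leq\gamma$.

Choose a unital homomorphism $\phi:M_k\to e\cM e$, and define
\[
\psi(x)=\sum_{g\in K}w_g\alpha_g(\phi(x))w_g^*,\quad
\psi'(x)=\sum_{g\in K}\alpha_g(\phi(x)).
\]
Then $\psi$ is a homomorphism with $E(\psi(1))=t$.
If $\|x\|\leq1$, then $\|\phi(x)\|_1\leq\tau(e)$, whence
\[
\|\psi(x)-\psi'(x)\|_1\leq2\gamma t,\quad
\|\alpha_g(\psi'(x))-\psi'(x)\|_1\leq|gK\triangle K|\tau(e)\leq\gamma t
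\]
for $g\in F$.
Thus $\delta_F(\psi)\leq5\gamma t=\ep t$.
\end{proof}

\begin{theorem}\label{matrix}
For every $k\in\N$ there is a unital homomorphism $M_k\to\cM^\alpha$.
\end{theorem}
\begin{proof}
Fix $F$ and $\ep$, take $\psi$ and $t$ from Lemma \ref{small},
and put $p=\psi(1)$.
We define homomorphisms $\Psi_n:M_k\to\cM$, beginning with $\Psi_0=0$.
Given $\Psi_n$, apply Lemma \ref{copy} to
an algebra $D$ containing $p$ and $\Psi_n(M_k)$, and let
\[
\Psi_{n+1}(x)=\psi(x)+(1-p)\sigma(\Psi_n(x)).
\]
This is an orthogonal sum of two homomorphisms,
since $p$ commutes with $\sigma(D)$.
For $y\in D$ we have $|(1-p)\sigma(y)|=(1-p)\sigma(|y|)$, and therefore
\begin{equation}\label{contract}
\|(1-p)\sigma(y)\|_1=(1-t)\|y\|_1.
\end{equation}
From $1-\Psi_{n+1}(1)=(1-p)\sigma(1-\Psi_n(1))$ we get
$\|1-\Psi_n(1)\|_1=(1-t)^n\to0$.

Next, writing $y=\Psi_n(x)$ and using the equivariance of $\sigma$, we have
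\begin{align*}
\alpha_g(\Psi_{n+1}(x))-\Psi_{n+1}(x)
={}&\alpha_g(\psi(x))-\psi(x)+(p-\alpha_g(p))\sigma(\alpha_g(y))\\
&+(1-p)\sigma(\alpha_g(y)-y).
\end{align*}
By \eqref{contract}, this gives
\[
\delta_F(\Psi_{n+1})\leq2\ep t+(1-t)\delta_F(\Psi_n),
\]
and so $\delta_F(\Psi_n)\leq2\ep$ for every $n$.
The diagonal argument, applied to the matrix units $\Psi_n(e_{i,j})$
as $F$, $\ep$ and $n$ vary, now yields
matrix units in $\cM^\alpha$ whose diagonal entries sum to $1$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{$\mathcal{Z}$-stability of crossed products}

This section is devoted to the proof of Theorem \ref{main}.
A single lemma lifts both the matrix algebra and the towers to $A_\omega$.
It rests on approximately invariant quasicentral approximate units,
which go back to G. Kasparov \cite{Kas}.

\begin{lemma}\label{lift}
Let $D\subset\cM$ be a separable unital $\alpha$-invariant $C^*$-subalgebra.
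There is an equivariant positive linear contraction $\theta:D\to A_\omega$
such that
\[
\rho(\theta(x))=x,\quad\theta(x)\theta(y)=\theta(1)\theta(xy)
\quad\forall x,y\in D.
\]
\end{lemma}
\begin{proof}
Choose a separable $C^*$-algebra $B$ with $A\subset B\subset A^\omega$,
$\rho(B)\supset D$ and $\alpha_g(B)=B$ for all $g$.
Let $(a_m)_m$ be an approximate unit of $I=B\cap\ker\rho$
which is quasicentral in $B$.
Each $(\alpha_h(a_m))_m$ is again such an approximate unit,
and hence so is $d_m=|K_n|^{-1}\sum_{h\in K_n}\alpha_h(a_m)$ for fixed $n$.
As $u(g,h)\in B$, we have $\alpha_g(\alpha_h(a_m))-\alpha_{gh}(a_m)\to0$,
so that
\[
\limsup_{m\to\infty}\|\alpha_g(d_m)-d_m\|\leq|gK_n\triangle K_n|/|K_n|.
\]
The diagonal argument gives a positive contraction $d\in A^\omega\cap B'$,
fixed by every $\alpha_g$, such that $\|\rho(d)\|_2=0$ and $(1-d)I=0$.

For $x\in D$ put $\theta(x)=(1-d)b$, where $b\in B$ is any lift of $x$.
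This is independent of $b$.
It commutes with $A$, because $[a,b]\in I$ for $a\in A$.
Since positive elements and contractions have lifts of the same kind,
$\theta$ is positive and contractive.
Equivariance and the two identities follow at once from the choice of $d$.
\end{proof}

\begin{theorem}\label{main}
Let $A$ be a unital, simple, separable, nuclear, stably finite,
infinite dimensional $C^*$-algebra
with finitely many extremal tracial states and with the property (SI).
For any strongly outer cocycle action $(\alpha,u)$ of
a countable discrete amenable group $\Gamma$ on $A$, the following hold.
\begin{enumerate}
\item There is a unital homomorphism $\cZ\to(A_\omega)^\alpha$.
\item $(\alpha,u)$ is strongly cocycle conjugate to
$(\alpha\otimes\id,u\otimes1):\Gamma\curvearrowright A\otimes\cZ$.
\item $A\rtimes_{(\alpha,u)}\Gamma$ is $\cZ$-stable.
\end{enumerate}
\end{theorem}
\begin{proof}
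By Proposition \ref{intertwine}, only (1) needs proof.
If $p,q$ are coprime, then $I(p,q)$ embeds unitally in $I(k,k{+}1)$
for any $k$ with $p\mid k$ and $q\mid k+1$, and such $k$ exist.
By (Z1) and the diagonal argument, it is therefore enough to solve
the relations (Z3) in $(A_\omega)^\alpha$ for each $k$.

Let $\phi:M_k\to\cM^\alpha$ be given by Theorem \ref{matrix}.
The projection $\phi(e_{1,1})$ is full, so Lemma \ref{tower} provides
full projections $f_n\leq\phi(e_{1,1})$ with
\[
\|\alpha_g(f_n)\alpha_h(f_n)\|\leq\frac1{n|K_n|}
\]
for all distinct $g,h\in K_n$.
Apply Lemma \ref{lift} to an algebra containing $\phi(M_k)$ and all the $f_n$,
and set
\[
c_i=\theta(\phi(e_{1,i})),\quad x=1-\theta(1)^2.
\]
These elements lie in $(A_\omega)^\alpha$ and satisfy
\[
c_1\geq0,\quad c_ic_j^*=\delta_{i,j}c_1^2,\quad
x=1-\sum_{i=1}^kc_i^*c_i,\quad\rho(x)=0.
\]
It remains to find $s\in(A_\omega)^\alpha$ with $s^*s=x$ and $c_1s=s$.

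Fix $n$.
Lemma \ref{SI} gives $r\in A_\omega$ with $r^*r=x$ and $\theta(f_n)r=r$.
From $\theta(f_n)\leq c_1\leq1$ we get $c_1r=r$.
For distinct $g,h\in K_n$,
\[
\|\alpha_g(r)^*\alpha_h(r)\|
\leq\|\theta(\alpha_g(f_n))\theta(\alpha_h(f_n))\|
\leq\|\alpha_g(f_n)\alpha_h(f_n)\|\leq\frac1{n|K_n|}.
\]
Hence, for every $L\subset K_n$, the sum $r_L=\sum_{g\in L}\alpha_g(r)$
satisfies
\[
\bigl\|r_L^*r_L-|L|x\bigr\|\leq|L|/n,\quad\|r_L\|^2\leq2|L|.
\]
Put $s_n=|K_n|^{-1/2}r_{K_n}$.
Then $c_1s_n=s_n$ and $\|s_n^*s_n-x\|\leq1/n$.
Moreover, for $g\in\Gamma$,
\[
\|\alpha_g(s_n)-s_n\|
=\frac{\|\alpha_g(r_{K_n\setminus g^{-1}K_n})-r_{K_n\setminus gK_n}\|}
{|K_n|^{1/2}}
\leq2\left(\frac{|gK_n\triangle K_n|}{|K_n|}\right)^{1/2},
\]
which tends to zero as $n\to\infty$.
The diagonal argument produces the required element $s$.
\end{proof}

\begin{corollary}\label{Zstable}
The conclusions of Theorem \ref{main} remain true
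if $A$ is assumed to be $\cZ$-stable instead of having the property (SI).
\end{corollary}
\begin{proof}
Under our standing assumptions on $A$,
$\cZ$-stability implies the property (SI) by \cite[Theorem 1.1]{MS2}.
\end{proof}

\begin{remark}
Theorem \ref{main} contains \cite[Corollaries 4.10 and 4.11]{MS3}.
It also contains \cite[Theorem 4.9]{MS3},
since the weak Rohlin property assumed there implies strong outerness
(\cite[Remark 2.8]{MS1}).
\end{remark}

\end{document}
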